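\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\ld}{\mathrm{ld}}

\title{Parameterized inapproximability of \\ {\sc Bandwidth} of Caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every constant $\rho$, it is XNLP-hard to tell bandwidth at most $k$ from bandwidth more than $\rho k$, even on caterpillars of maximum degree three. This gives $W[t]$-hardness for all $t$ and settles a conjecture of Bodlaender in a stronger form. On caterpillars with hair length at most three, we prove the same for $\rho=1.0001$. Both reductions go through a problem on strings, {\sc Pattern Placement}. Under the Exponential Time Hypothesis, neither gap problem can be solved in time $f(k)n^{o(k)}$. Under the same hypothesis, caterpillars of maximum degree three admit no fixed parameter approximation with ratio $o(\sqrt k)$, and no polynomial time approximation with ratio $o(\log n/\log\log n)$. The last bound matches the algorithm of Feige and Talwar.
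\end{abstract}

\section{Introduction}
The {\sc Bandwidth} problem asks whether the $n$ vertices of a graph can be numbered $1,\ldots,n$ so that the numbers of adjacent vertices differ by at most $k$. It is NP-complete~\cite{Pap}, and Monien~\cite{Monien} showed that it remains so on two small classes of trees: caterpillars with hair length at most three, and caterpillars of maximum degree three. For hair length at most two it is solvable in polynomial time~\cite{APSZ}.

With $k$ as parameter, Saxe's algorithm~\cite{Saxe} runs in time $f(k)n^{k+1}$. Hardness for all classes $W[t]$ was reported in~\cite{BFH}. Bodlaender~\cite{Bod} proved it for caterpillars with hair length at most three, and conjectured it for caterpillars of maximum degree three. Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS} strengthened his theorem to XNLP-completeness. Dregi and Lokshtanov~\cite{DL} excluded time $f(k)n^{o(k)}$ for trees of pathwidth two under the Exponential Time Hypothesis (ETH). All these results concern the exact problem.

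There are also approximation algorithms whose ratio depends only on $k$. Dregi and Lokshtanov~\cite{DL} obtain ratio $O(k^3)$ for caterpillars and $k^{O(k)}$ for trees. Recently, Chudnovsky, Lokshtanov and Nevo~\cite{CLN} gave a fixed parameter algorithm for all graphs, with a doubly exponential ratio. To our knowledge, no constant ratio larger than one had been excluded for fixed parameter algorithms, even on general graphs.

For polynomial time, more is known. Blache, Karpinski and Wirtgen~\cite{BKW} excluded ratios below $4/3$ on trees. Unger~\cite{Unger} and Dubey, Feige and Unger~\cite{DFU} showed that every constant ratio is NP-hard on caterpillars. By~\cite{DFU}, ratio $c\sqrt{\log n/\log\log n}$ for a small $c>0$ would put NP in quasi-polynomial time. The best algorithm for caterpillars, by Feige and Talwar~\cite{FT}, has ratio $O(\log n/\log\log n)$.

We obtain the following results.
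\begin{itemize}
\item On caterpillars with hair length at most three, it is XNLP-hard to approximate the bandwidth within a factor $1.0001$ (Theorem~\ref{thm:three}). This strengthens the theorems of~\cite{Bod,BGNS} on the same class of graphs.
\item On caterpillars of maximum degree three, it is XNLP-hard to approximate the bandwidth within \emph{any} constant factor (Theorem~\ref{thm:main}). This is our main result, and it implies the conjecture from~\cite{Bod}.
\item Under ETH, ratio $\rho$ requires time $n^{\Omega(k/\rho^2)}$ on caterpillars of maximum degree three (Theorem~\ref{thm:eth}). So the exponent in Saxe's algorithm is optimal up to a constant factor even for constant ratio approximation, and ratio $o(\sqrt k)$ is impossible in fixed parameter time.
\item Under ETH, the ratio of Feige and Talwar is optimal up to a constant factor. Under the assumption used in~\cite{DFU}, we exclude ratio $(\log n)^{1-\varepsilon}$ for every $\varepsilon>0$ (Theorem~\ref{thm:poly}).
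\end{itemize}
The long hairs in the main result are unavoidable. If hairs have length at most $s$, then listing each hair directly after its vertex on the spine is an $O(s)$-approximation.

Several ingredients come from earlier work. The floor, the folding of paths, and the storage of a value as an offset along the floor are taken from~\cite{Bod}. Offsets, and holes that receive heavy vertices, also appear in~\cite{DL}. The turning point in Section~\ref{sec:three} is Monien's gadget~\cite{Monien}; we prove that it still works when there is some slack. Raising the bandwidth step by step with long hairs goes back to the Cantor combs of Chung and Seymour~\cite{CS}, see also~\cite{DL}, and recursive amplification of a gap is the approach of~\cite{Unger,DFU}. What we add is a way to make paths rigid even when the layout may compress them by a large factor. It lets each round of the recursion increase the ratio by a fixed amount, at the price of a polynomial factor in size and a small additive term in the parameter.

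Section~\ref{sec:def} contains definitions, and Section~\ref{sec:pp} treats the intermediate problem {\sc Pattern Placement}. Sections~\ref{sec:three} and~\ref{sec:main} deal with hair length three and with maximum degree three, and can be read independently. Section~\ref{sec:eth} derives the running time bounds, and Section~\ref{sec:concl} lists open problems.

\section{Definitions}
\label{sec:def}
A \emph{caterpillar} is a tree with a designated path, the \emph{spine}, that contains every vertex of degree three or more. The paths that remain when the spine is deleted are the \emph{hairs}. The \emph{length} of a hair is its number of vertices, and we use \emph{leaf} for a hair of length one. The \emph{bandwidth} $\bw(G)$ is the minimum of $\max_{vw\in E(G)}|\pi(v)-\pi(w)|$ over all bijections $\pi:V(G)\to\{1,\ldots,|V(G)|\}$.

An \emph{emulation} of $G$ is a map $f:V(G)\to{\bf Z}$ with $|f(v)-f(w)|\le1$ for all edges $vw$. Its \emph{load} is $\max_z|f^{-1}(z)|$, and $\ld(G)$ is the minimum load of an emulation of $G$. An emulation maps every connected subgraph onto an interval of integers. The next two lemmas are standard.

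\begin{lemma}\label{lem:load}
If $G$ has an edge, then $\ld(G)\le\bw(G)\le2\,\ld(G)$.
\end{lemma}
\begin{proof}
If $\pi$ has bandwidth $k$, then $\lceil\pi/k\rceil$ is an emulation with load at most $k$. For the second inequality, sort the vertices by their image under an emulation.
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
Let $x,y$ be integers. A path with at least $|x-y|$ edges has an emulation with load at most two that maps its ends to $x$ and $y$ and uses no integer below $\min\{x,y\}$.
\end{lemma}
\begin{proof}
Let $x\le y$, and write the number of edges as $y-x+2s+e$ with $s\ge0$ and $e\in\{0,1\}$. Walk up from $x$ to $y+s$, stay there for $e$ steps, and walk down to $y$.
\end{proof}

XNLP~\cite{EST,BGNS} consists of the parameterized problems that have a nondeterministic algorithm using $f(k)n^{O(1)}$ time and $f(k)\log n$ space. All our XNLP-hardness proofs use logspace reductions. XNLP-hardness implies $W[t]$-hardness for all $t$, and {\sc Bandwidth} belongs to XNLP~\cite{BGNS}. For $\rho\ge1$ we study the following promise problem.

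\begin{verse}
{\sc $\rho$-Gap Bandwidth}\\
{\bf Given:} A graph $G$ and an integer $k$, with $\bw(G)\le k$ or $\bw(G)>\rho k$.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Is $\bw(G)\le k$?
\end{verse}

Our reductions start from a constraint satisfaction problem.

\begin{verse}
{\sc Banded CSP}\\
{\bf Given:} Integers $\nu\ge2$, $q\ge1$ and $1\le\omega\le\nu$ in unary; a set $F$ of tuples $(i,\alpha,j,\beta)$ with $1\le i<j\le\nu$, $j-i\le\omega$ and $0\le\alpha,\beta<q$.\\
{\bf Parameter:} $\omega$.\\
{\bf Question:} Are there $a_1,\ldots,a_\nu\in\{0,\ldots,q-1\}$ with $(i,a_i,j,a_j)\notin F$ for all $i<j$?
\end{verse}

\begin{theorem}[Bodlaender et al.~\cite{BGNS}]\label{thm:csp}
{\sc Banded CSP} is XNLP-hard.
\end{theorem}

This restates the XNLP-hardness of {\sc Chained Multicolored Clique} from~\cite{BGNS}. In that problem, the vertices of a graph are divided into a sequence of layers and have one of $k$ colors, with $k$ the parameter. One must pick a vertex of each color in each layer, so that picked vertices in equal or consecutive layers are adjacent. Take one variable for each layer and color, ordered by layer. Its values name the vertices of that layer and color, with repetitions to reach a common $q$. Forbid the nonadjacent pairs in equal or consecutive layers. Then $\omega\le2k$.

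\section{Hardness of {\sc Pattern Placement}}
\label{sec:pp}
A \emph{pattern system} consists of a \emph{text} $W\in\{0,1,\#\}^N$, pairwise distinct \emph{patterns} $P_1,\ldots,P_r\in\{0,1,\#\}^h$, and integers $\ell_1,\ldots,\ell_{r-1}\ge h$. Its \emph{size} is $S=N+rh+\sum_i\ell_i$.

A \emph{placement} is a sequence $x_1,\ldots,x_r$ such that $P_i$ occurs in $W$ at positions $x_i,\ldots,x_i+h-1$, and these $r$ occurrences are pairwise disjoint. Its \emph{stretch} is $\max_{i<r}|x_{i+1}-x_i|/\ell_i$. Its \emph{congestion} is the largest number of intervals $[x_i-3\ell_i,\,x_i+3\ell_i]$, $i<r$, that have a common point. {\sc Pattern Placement} is the problem of telling the systems that have a placement of small stretch and congestion from those that have no placement even of large stretch. We prove it hard in the following form.

\begin{theorem}\label{thm:pp}
Given an instance of {\sc Banded CSP} and an integer $R\ge5$, one can compute in space $O(\log(\nu qR))$ a pattern system of size $(\nu qR)^{O(1)}$ with these properties.
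\begin{enumerate}
\item If the instance is satisfiable, there is a placement with stretch at most $1$ and congestion at most $70\omega$.
\item If there is a placement with stretch at most $R$, the instance is satisfiable.
\end{enumerate}
\end{theorem}

\subsection{Intuition and techniques}
We cut the text into cells. Each variable has a chain of patterns that advances by one cell per pattern, and the offset of this chain is the value of the variable. Different values have offsets so far apart that a chain cannot change its value, even with stretch $R$. For each forbidden tuple we let two occurrences overlap. Only $O(\omega)$ chains pass any cell, whatever $R$ is. This last point will be essential in Section~\ref{sec:main}, where $R$ has to exceed the congestion.

\subsection{Proof of hardness of {\sc Pattern Placement}}
\paragraph{Patterns}
Let $M=2R+2$ and $\Lambda=Mq+|F|$. Variable $i$ has a pattern $P_{i,t}$ for every $t$ with $i\Lambda\le t<(i+\omega+1)\Lambda$. We order the patterns lexicographically by $(i,t)$. Each pattern is a word $\#c\#$, where the $c$ are distinct binary words of length $\lceil\log_2r\rceil$. Put $\Gamma=h\nu q$. The number $\ell$ between consecutive patterns is $2\Gamma$ if they belong to the same variable, and $(\omega+1)\Lambda\Gamma$ otherwise.

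\paragraph{Text}
The text consists of \emph{cells} $0,\ldots,(\nu+\omega+2)\Lambda-1$, each of length $\Gamma$. For every pattern $P_{i,t}$ and value $\alpha$, cell $t+M\alpha$ receives a copy of $P_{i,t}$, called \emph{station} $(i,t,\alpha)$. A cell receives at most $\nu q$ stations. We write them one after another and fill the rest of the cell with $\#$, with one exception for each tuple in $F$.

Number the tuples from $0$ to $|F|-1$. If tuple number $e$ is $(i,\alpha,j,\beta)$, let $z_e=j\Lambda+Mq+e$. Both $z_e-M\alpha$ and $z_e-M\beta$ lie in $[j\Lambda,(j+1)\Lambda)$, and $i<j\le i+\omega$. So cell $z_e$ has stations $(i,z_e-M\alpha,\alpha)$ and $(j,z_e-M\beta,\beta)$. We write these two first, letting the last $\#$ of the one be the first $\#$ of the other. The $z_e$ are distinct modulo $\Lambda$, so a cell has at most one such pair.

Every maximal binary subword of $W$ is the inside of a station. Hence the occurrences of $P_{i,t}$ are exactly its $q$ stations, and two stations overlap only if they form one of the pairs above. The bounds on size and space are immediate.

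\paragraph{Correctness proof}
Let $a_1,\ldots,a_\nu$ be a solution. Place $P_{i,t}$ at station $(i,t,a_i)$. No two of these stations overlap. Consecutive patterns of one variable are in consecutive cells. The cells of the last pattern of variable $i$ and the first of variable $i+1$ differ by at most $\omega\Lambda-1+M(q-1)<(\omega+1)\Lambda$. So the stretch is at most $1$.

To bound the congestion, fix an integer $y$ and let $z$ be its cell, continuing the numbering of cells beyond both ends of the text. The stations of variable $i$ lie in cells in $[i\Lambda,(i+\omega+2)\Lambda)$. An interval with $\ell=2\Gamma$ contains $y$ only if its pattern is within $6$ cells of $z$. As $\Lambda\ge12$, this concerns at most $\omega+3$ variables, and at most $13$ patterns of each. The other intervals belong to last patterns. The last pattern of variable $i$ is in a cell strictly between $(i+\omega)\Lambda$ and $(i+\omega+2)\Lambda$, and this is within $3(\omega+1)\Lambda$ of $z$ for at most $6\omega+8$ values of $i$. The total is at most $19\omega+47\le70\omega$.

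Conversely, take a placement with stretch at most $R$. If it uses stations $(i,t,\alpha)$ and $(i,t+1,\alpha')$, their cells differ by at most $2R$. So $|1+M(\alpha'-\alpha)|\le2R$, which gives $\alpha'=\alpha$. Thus all patterns of variable $i$ use one value $a_i$. If $(i,a_i,j,a_j)$ were in $F$, the placement would use both overlapping stations of this tuple. This proves Theorem~\ref{thm:pp}. \qed

\section{Caterpillars with hair length three}
\label{sec:three}

\begin{theorem}\label{thm:three}
For $\rho=1.0001$, {\sc $\rho$-Gap Bandwidth} is XNLP-hard on caterpillars with hair length at most three.
\end{theorem}

Take the pattern system from Theorem~\ref{thm:pp} with $R=5$. Let $\kappa=70\omega$, $b=160000\kappa$ and $k=b+16\kappa=1.0001b$. Giving a spine vertex \emph{weight} $x$ means attaching $xb$ leaves to it. The default weight is zero.

In this section we rename the letters as $1,2,3$. A letter $\sigma$ has the \emph{gap sequence} $(10,\,10+\sigma,\,18-\sigma,\,18)$, and the gap sequence of a word is obtained by concatenation. The four gaps of a letter add up to $56$. Put $E=5600$ and $L=10ES$. Let $\gamma_1,\ldots,\gamma_{4N}$ be the gap sequence of $W$, and put $c_1=L$ and $c_{j+1}=c_j+100\gamma_j$. Note that $c_{4x-3}=L+(x-1)E$. The spine of the caterpillar $G$ has the following parts.
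\begin{itemize}
\item The \emph{turning point} is a path $t_1,\ldots,t_5$. The vertices $t_2$ and $t_5$ have weight $1.5$, and $t_3$ has $b$ hairs of length three.
\item The \emph{escort} is a path of $c_{4N}$ vertices of weight $0.005$. Its first vertex $y_1$ is adjacent to $t_1$.
\item The escort is followed by \emph{markers} $1,\ldots,r$. Marker $i$ is a path with $4h$ \emph{teeth}, which are vertices of weight $1.98$. It starts and ends with a tooth. The distance from its $s$th tooth to the next is $100$ times the $s$th gap of $P_i$. Between markers $i$ and $i+1$ lies a \emph{connector} of $2E\ell_i$ vertices. Let $T$ be the number of spine vertices in the escort, markers and connectors together.
\item The \emph{floor} is a path $v_1,\ldots,v_{3T}$, with $v_1$ adjacent to $t_5$. For $1\le j\le4N$, the vertices $v_{c_j}$ and $v_{c_j+1}$ form \emph{hole} $j$ and have weight zero. All other floor vertices have weight $0.99$.
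\end{itemize}
The graph $G$ has $O(\kappa S)$ vertices and can be computed in logarithmic space.

\paragraph{Some intuition}
The turning point sends the escort in the same direction as the floor. A vertex without leaves could slip through the turning point, but the weight of the escort prevents this. The teeth then lie over the floor, where they fit only in holes, one in each hole. The distances between the teeth make each marker pick out an occurrence of its pattern.

\begin{lemma}\label{lem:threeyes}
If there is a placement with stretch at most $1$ and congestion at most $\kappa$, then $\bw(G)\le k$.
\end{lemma}
\begin{proof}
We map the spine to integers and the hair vertices to distinct multiples of $1/b$, such that every edge has length at most one.

Map $t_1,\ldots,t_5$ to $2,1,0,1,2$, map $y_1$ to $3$, and map $v_j$ to $j+2$. Lay out marker $i$ from left to right, starting at $c_{4x_i-3}+3$. As $P_i$ occurs at $x_i$, each tooth goes to a point $c_j+3$, and different markers use disjoint intervals. Fold the escort and the connectors with Lemma~\ref{lem:fold}. They are long enough; for connector $i$, the distance to bridge is at most $(\ell_i+h)E\le2E\ell_i$. This connector stays within distance $3E\ell_i$ of $L+(x_i-1)E+3$. So an integer receives at most $2\kappa$ connector vertices, and at most $2\kappa+6$ spine vertices in all.

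The $s$th hair of $t_3$ goes to $-s/b$, $-1-s/b$, $-2-s/b$. The leaves of $t_2$ go to $(0,1.5]$ and those of $t_5$ to $(1.5,3]$. A floor or escort vertex at $p$ puts its leaves in $(p,p+1]$. A tooth at $p$ puts half of its leaves in each of $(p-1,p]$ and $(p,p+1]$; these two intervals contain no floor leaves. For each integer $p\ge3$, the interval $(p,p+1]$ receives at most $0.99b+2\cdot0.005b=b$ leaves, so distinct multiples of $1/b$ are available.

A closed interval of length one now contains at most $b+1+2(2\kappa+6)$ vertices. Sorting the vertices by position gives bandwidth at most $b+4\kappa+12\le k$.
\end{proof}

\begin{lemma}\label{lem:threeno}
If $\bw(G)\le1.0003b$, then there is a placement with stretch at most $5$.
\end{lemma}
\begin{proof}
Let $\pi$ be an optimal ordering, and put $g(v)=(\pi(v)-\pi(t_3))/(1.0003b)$. Under $g$, every edge has length at most one. The \emph{mass} of a set of vertices is its size divided by $b$. As $b\ge10^4$,
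\begin{equation}\label{eq:mass}
\text{a real interval of length $s\ge1$ contains mass at most $1.0004s$.}
\end{equation}

\begin{claim}\label{cl:turn}
After replacing $g$ by $-g$ if necessary, the escort, the first tooth, and all floor vertices outside the holes are mapped to values larger than $2$.
\end{claim}
\begin{proof}
The hairs of the turning point have mass $6$ and lie in $[-3,3]$. This leaves room for mass $0.0024<0.005$ there. So no vertex of positive weight outside the turning point is mapped to $[-2,2]$.

Suppose that $y_1$ and $v_1$ are on opposite sides, say $g(y_1)<-2$ and $g(v_1)>2$. Then $g(t_2)<0$ and $g(t_5)>1$. The leaves of $t_2$ and $t_5$ and the first two vertices of all hairs of $t_3$ have mass $5$ and lie in $[-2,3]$. By (\ref{eq:mass}), at least $0.998b$ hairs of $t_3$ end in $[-3,-2)$. Such hairs lie entirely in $[-3,0)$. With the leaves of $t_2$, they put mass at least $4.494$ in $[-3,1]$, contradicting (\ref{eq:mass}).

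So we may assume that $g(y_1),g(v_1)>2$. Along the floor, and along the escort up to the first tooth, successive vertices of positive weight are at distance at most three in $G$. Hence neither sequence can jump over $[-2,2]$.
\end{proof}

\begin{claim}\label{cl:straight}
For all $i$ and $j$, we have $|g(v_i)-g(v_j)|\ge0.98|i-j|-30$.
\end{claim}
\begin{proof}
First consider only indices in $[4,3T-3]$. We observe that $|i-j|\ge7$ implies $|g(v_i)-g(v_j)|>1$. Otherwise the disjoint paths $v_{i-3},\ldots,v_{i+3}$ and $v_{j-3},\ldots,v_{j+3}$, each with at least five vertices outside holes, would put mass $9.9$ in an interval of length $9$.

Let $i+7\le s\le j-7$. Then $g(v_s)$ lies between $g(v_i)$ and $g(v_j)$. If not, the path from $v_i$ to $v_s$ passes within distance one of $g(v_j)$, or the path from $v_s$ to $v_j$ passes within distance one of $g(v_i)$, against the observation. Holes are at least $1000$ apart, so at least $0.998(j-i)-15$ of these $v_s$ are outside holes. Counting their leaves gives
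\[
0.99\,\bigl(0.998(j-i)-15\bigr)\le1.0004\,\bigl(|g(v_i)-g(v_j)|+2\bigr).
\]
Thus $|g(v_i)-g(v_j)|\ge0.98(j-i)-17$. For arbitrary indices, move each by at most three; this costs at most $12$ in the bound.
\end{proof}

A tooth \emph{lies in hole $j$} if it is mapped within distance $1/2$ of one of $v_{c_j-1},\ldots,v_{c_j+2}$.

\begin{claim}\label{cl:holes}
Every tooth lies in a hole, and no two teeth lie in the same hole.
\end{claim}
\begin{proof}
Let $u$ be a tooth with $g(u)>2$; the first tooth is one. If $g(u)\le4$, then the hairs of the turning point and the leaves of $v_1$, $v_2$ and $u$ put mass $9.96$ in $[-3,5]$, which is impossible. So $4<g(u)\le T+3$. We have $2<g(v_1)\le3$, and Claims~\ref{cl:turn} and~\ref{cl:straight} give $g(v_{3T})>T+4$. Hence $|g(u)-g(v_i)|\le1/2$ for some $i$ with $1<i<3T$.

If none of $v_{i-1},v_i,v_{i+1}$ belonged to a hole, their leaves and those of $u$ would put mass $4.95$ within distance two of $g(v_i)$. So $u$ lies in a hole. Then $i\ge L-1$, and Claim~\ref{cl:straight} gives $g(u)>L/2+2$. The next tooth is at distance at most $L/2$ from $u$ in $G$, so it too is mapped above $2$. By induction, all teeth lie in holes.

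If two teeth lie in hole $j$, their leaves and those of $v_{c_j-2}$, $v_{c_j-1}$, $v_{c_j+2}$ and $v_{c_j+3}$ are within distance $3.5$ of $(g(v_{c_j})+g(v_{c_j+1}))/2$. Their mass is $7.92$, contradicting (\ref{eq:mass}).
\end{proof}

A tooth in hole $j$ is mapped within distance $2.5$ of $v_{c_j}$. So, by Claim~\ref{cl:straight}, teeth in holes $j$ and $j'$ have distance at least
\begin{equation}\label{eq:teeth}
0.98|c_j-c_{j'}|-35
\end{equation}
in $G$. Apply this to successive teeth of a marker, at distance $100\gamma$ with $\gamma\le18$. Since $c_j-c_{j'}$ is a multiple of $100$ and $98(\gamma+1)-35>100\gamma$, we get $|c_j-c_{j'}|\le100\gamma<2000$. So the two holes are neighbors. As teeth lie in distinct holes, each marker uses consecutive holes, in increasing or decreasing order. Moreover, each gap of $W$ that it passes is at most the corresponding gap of its pattern.

The first gap of a pattern is $10$, so it faces the first gap of a letter of $W$. In decreasing order, the second gap of the pattern, which is at most $13$, would face a gap $18$. So the order is increasing, and every letter $\sigma$ of the pattern faces a letter $\sigma'$ of $W$. We have $10+\sigma'\le10+\sigma$ and $18-\sigma'\le18-\sigma$, so $\sigma'=\sigma$. Thus marker $i$ uses the holes of an occurrence of $P_i$, say at $x_i$. These occurrences are disjoint by Claim~\ref{cl:holes}.

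The first teeth of markers $i$ and $i+1$ have distance at most $3E\ell_i+1$ in $G$. By (\ref{eq:teeth}), $0.98E|x_{i+1}-x_i|\le3E\ell_i+36$. So the stretch is at most $5$.
\end{proof}

Since $1.0001k<1.0003b$, Theorem~\ref{thm:three} follows from Theorems~\ref{thm:csp} and~\ref{thm:pp} and Lemmas~\ref{lem:threeyes} and~\ref{lem:threeno}.

\section{Caterpillars of maximum degree three}
\label{sec:main}

\begin{theorem}\label{thm:main}
For every constant $\rho\ge1$, {\sc $\rho$-Gap Bandwidth} is XNLP-hard on caterpillars of maximum degree three. In particular, {\sc Bandwidth} is XNLP-complete on this class, and $W[t]$-hard for all $t$.
\end{theorem}

We derive this from the following reduction.

\begin{theorem}\label{thm:red}
Given an instance of {\sc Banded CSP} and an integer $d\ge1$, one can construct in time $(d\nu q)^{O(d)}$ a caterpillar $G$ of maximum degree three with these properties.
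\begin{enumerate}
\item If the instance is satisfiable, then $\bw(G)\le5000\,d\omega$.
\item Otherwise, $\bw(G)\ge d^2\omega/9$.
\end{enumerate}
For fixed $d$, the construction takes logarithmic space.
\end{theorem}

Theorem~\ref{thm:main} follows from this and Theorem~\ref{thm:csp}, by taking $d=\lceil10^5\rho\rceil$ and $k=5000d\omega$. In the rest of this section we prove Theorem~\ref{thm:red}. All intervals are now intervals of integers.

\subsection{Intuition and techniques}
We define an operation that builds a caterpillar $\Phi(H)$ around many copies of a caterpillar $H$, and we apply it $d$ times. If the instance is satisfiable, we can keep the new hairs away from all copies of $H$. Then a round adds only $O(\omega)$ to the load. If it is not, then every emulation buries some copy of $H$ under $m$ layers of new hairs. We do not know where this copy is most crowded, but it is buried everywhere, so the round adds $\Omega(m)$. With $m=d\omega$, the final loads are $O(d\omega)$ and $\Omega(d^2\omega)$.

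We have to control emulations whose load $K$ is much larger than the intended one. These can shorten any path by a factor $K$, so counting as in Section~\ref{sec:three} does not help. We use paths on which stretches with many leaves alternate with copies of $H$, and we call the period of this alternation the \emph{color} of the path. Different periods differ by a factor of at least $8K$. If paths of different colors overlap, a leafy stretch of the one with the longer period buries a copy in the other. So, as long as nothing is buried, different colors repel each other. A path in which any three successive colors are distinct then cannot turn around, and two such paths can overlap only where they spell the same word.

\subsection{One round}
Fix a pattern system and integers $K\ge m\ge1$. Let $H$ be a caterpillar with $w$ vertices.

\paragraph{Definition of constants}
There are six \emph{colors}: the letters $0,1,\#$ and three further symbols $\mathsf A,\mathsf B,\mathsf C$. Give them, in any order, the \emph{periods} $8w(8K)^i$ for $i=0,\ldots,5$, and write $p_c$ for the period of color $c$. Put
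\[
\eta=4\max_cp_c,\qquad u=5K\eta,\qquad D=20Ku,\qquad E=3(D+u).
\]
All periods divide $u$ and $D$. For a word $U$, let $\widehat U$ arise by replacing each letter $\sigma$ by $\mathsf A\sigma\mathsf B$. Any three consecutive symbols of $\widehat U$ are distinct.

\paragraph{The skeleton}
We first describe a path, the \emph{skeleton}. Some of its vertices are called \emph{thick}, and some are called \emph{slots}. A \emph{tile} of color $c$ is a subpath with $p_c$ vertices, of which the first $p_c/2$ are thick and exactly one is a slot. The slot is vertex number $5p_c/8$ for a tile in the floor, and vertex number $7p_c/8$ for a tile in a marker. A \emph{piece} of color $c$ is a concatenation of tiles of color $c$. There are no thick vertices or slots outside tiles. The skeleton consists of the following parts, in this order.
\begin{itemize}
\item A vertex $a$, the \emph{left anchor}.
\item The \emph{floor}. For $j=1,\ldots,3N$, it has a piece $X_j$ with $D$ vertices, whose color is the $j$th symbol of $\widehat W$, followed by a \emph{gap} of $u$ vertices.
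\item A vertex $a'$, the \emph{right anchor}.
\item Connector $0$, marker $1$, connector $1$, \ldots, marker $r$, connector $r$. \emph{Connectors} $0$ and $r$ have $NE$ vertices, and connector $i$ has $2E\ell_i$ vertices for $0<i<r$. \emph{Marker} $i$ starts with $3h$ pieces whose colors spell $\widehat{P_i}$. The last of these has $D$ vertices and the others have $D+u$. The marker ends with its \emph{tip}, a piece of color $\mathsf C$ with $u$ vertices.
\item A final vertex $a''$.
\end{itemize}
The pieces that are not tips are called \emph{bars}.

\paragraph{The caterpillar $\Phi(H)$}
Replace each slot by a copy of $H$, joining the two ends of its spine to the predecessor and the successor of the slot. Call the result the \emph{core}, and let $n_c$ be its number of vertices. Attach $m$ leaves to each thick vertex, and $2m$ hairs of length $2Kn_c$ to each anchor. We call these the \emph{new} hairs. The resulting graph $\Phi(H)$ is a caterpillar with a spine from $a$ to $a''$.

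The skeleton has $O(SE)$ vertices, and the core has at most twice as many. As $E=O(K^7w)$ and $m\le K$, we get
\begin{equation}\label{eq:size}
|V(\Phi(H))|=O(K^9S)\cdot|V(H)|.
\end{equation}

\paragraph{Correctness proof}
An emulation of a caterpillar is \emph{closed} if both ends of the spine have the same image.

\begin{lemma}\label{lem:yes}
Suppose there is a placement with stretch at most $1$ and congestion at most $\kappa$. If $H$ has a closed emulation with load at most $B$, then $\Phi(H)$ has one with load at most $\max\{B,2m\}+2\kappa+6$.
\end{lemma}
\begin{proof}
We start with the skeleton. Map $a$ and $a''$ to $0$, the floor to $1,\ldots,NE$, and $a'$ to $NE+1$. Map marker $i$ to $(x_i-1)E+1,\ldots,(x_i+h-1)E$. Fold the connectors with Lemma~\ref{lem:fold}. Connectors $0$ and $r$ bridge a distance of at most $NE$. Any other connector $i$ bridges at most $(\ell_i+h)E+1\le2E\ell_i+1$, and stays within distance $3E\ell_i$ of $x_iE$. The markers have disjoint images. So each integer receives at most $2\kappa+6$ skeleton vertices.

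For each copy of $H$, translate the given emulation so that the ends of the spine go to the image of the slot. The copy then lies within distance $w-1$ of that image. Map each new leaf to the image of its neighbor. Lay out the hairs of $a$ straight to the left, and those of $a'$ straight to the right; they avoid $[1,NE]$.

A bar of a marker lies over a floor bar of the same color, and possibly over the next gap. A tip lies over a gap. Every tile of color $c$ starts at an integer that is $1$ modulo $p_c$. Hence, if the images of two tiles meet, then one is in the floor and one in a marker, and they have the same color and the same image. Thick vertices use only the first half of the image of their tile. As $w\le p_c/8$, a copy of $H$ in a floor tile uses only the third quarter, and a copy in a marker tile only the fourth. So, apart from skeleton vertices, an integer receives either at most $B$ vertices of one copy of $H$, or at most $2m$ vertices of new hairs.
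\end{proof}

Let $f$ be an emulation of $\Phi(H)$. An integer $z$ is \emph{covered} if at least $m$ vertices of new hairs are mapped to $[z-1,z+1]$. For example, the image of a thick vertex is covered. A copy of $H$ is \emph{buried} if every integer in its image is covered.

\begin{lemma}\label{lem:no}
If $\Phi(H)$ has an emulation $f$ with load at most $K$ in which no copy of $H$ is buried, then there is a placement with stretch at most $5K$.
\end{lemma}
\begin{proof}
The \emph{range} $I(X)=[X^-,X^+]$ of a subpath $X$ of the skeleton is the image of the corresponding part of the core, including the entire copies of $H$ in its slots. If $X$ has $s$ vertices, then $|I(X)|\ge s/K$. In particular, $X^+-X^-\ge19u$ for every bar $X$. The range of a tile of color $c$ has at most $2p_c$ elements, and so the range of a tip has at most $2u$.

\begin{claim}\label{cl:repel}
The range of a piece of color $c$ does not contain $4p_c$ consecutive covered integers. The ranges of two pieces of different colors share fewer than $\eta$ integers.
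\end{claim}
\begin{proof}
Let $X$ be a piece of color $c$, and let $J\subseteq I(X)$ be an interval with $|J|\ge4p_c$. A middle element of $J$ belongs to the range of a tile of $X$, and this range is contained in $J$. It contains the image of a copy of $H$, so $J$ is not entirely covered.

Now let $X'$ have color $c'$ with $p_{c'}\ge8Kp_c$, and suppose that $|I(X)\cap I(X')|\ge\eta\ge4p_{c'}$. As above, the intersection contains the range of a tile of $X'$. The thick half of this tile is mapped onto an interval of at least $p_{c'}/(2K)\ge4p_c$ covered integers. This interval lies in $I(X)$, a contradiction.
\end{proof}

We mostly use this claim with the weaker threshold $u\ge\eta$. For bars $X$ and $Y$, write $X\to Y$ if $|X^+-Y^-|\le2u$.

\begin{claim}\label{cl:mono}
Let $Z_1,Z_2,\ldots$ be the bars of the floor, or the bars of one marker. Then $Z_j\to Z_{j+1}$ for all $j$, or $Z_{j+1}\to Z_j$ for all $j$.
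\end{claim}
\begin{proof}
Let $X$ and $Y$ be two consecutive bars, named so that $X^-\le Y^-$. At most a gap separates them in the skeleton, so $Y^-\le X^++u+1$. Also $Y^-\ge X^+-u$, since otherwise both ranges contain $[Y^-,Y^-+u]$, against Claim~\ref{cl:repel}. Thus $X\to Y$.

If the direction changes at $Z_j$, then $I(Z_{j-1})$ and $I(Z_{j+1})$ have their left ends, or their right ends, within distance $4u$. They then share at least $15u$ integers, although their colors differ.
\end{proof}

Replacing $f$ by $-f$ if necessary, we assume that $X_j\to X_{j+1}$ for all $j$. It follows that
\begin{equation}\label{eq:advance}
X_{j+1}^-\ge X_j^-+17u\qquad\text{and}\qquad X_{j+1}^+\ge X_j^++17u.
\end{equation}

\begin{claim}\label{cl:inside}
Every bar $Y$ of a marker has $I(Y)\subseteq[X_1^--3u,\,X_{3N}^++3u]$.
\end{claim}
\begin{proof}
A new hair of $a$, together with $a$, is mapped onto at least $2n_c$ integers. So it reaches distance $n_c$ from $f(a)$ on at least one side, and $m$ of the $2m$ hairs do so on the same side. On that side of $f(a)$, all integers in the image of the core are covered.

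Now $f(a)$ is within distance one of $I(X_1)$, and $X_2^+\ge X_1^++17u$. By Claim~\ref{cl:repel}, applied to $X_2$, the covered side is not the right one. So it is the left one. If $Y^-<X_1^--3u$, then $[Y^-,Y^-+u]$ is covered, contradicting Claim~\ref{cl:repel}.

Likewise, $f(a')$ is within distance $u+1$ of $I(X_{3N})$, and $X_{3N-1}^-\le X_{3N}^--17u$. So the covered side of $f(a')$ is the right one. If $Y^+>X_{3N}^++3u$, then $[Y^+-u,Y^+]$ is covered, again a contradiction.
\end{proof}

\begin{claim}\label{cl:match}
For every bar $Y$ of a marker there is an index $j=\varphi(Y)$ such that $X_j$ has the color of $Y$, the ranges of $X_j$ and $Y$ meet, and $I(Y)\subseteq[X_j^--3u,\,X_j^++3u]$.
\end{claim}
\begin{proof}
Choose $z$ with $[z-9u,z+9u]\subseteq I(Y)$. By Claim~\ref{cl:inside}, $X_1^-\le z\le X_{3N}^+$, so $z$ is within distance $u$ of some $I(X_j)$. Then $I(X_j)$ and $I(Y)$ share at least $8u$ integers, so the colors agree. If $Y^+>X_j^++3u$, then $j<3N$ by Claim~\ref{cl:inside}, and both $I(Y)$ and $I(X_{j+1})$ contain $[X_j^++2u,\,X_j^++3u]$. This contradicts Claim~\ref{cl:repel}. The bound on $Y^-$ is symmetric.
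\end{proof}

\begin{claim}\label{cl:occurs}
Let $Y_1,\ldots,Y_{3h}$ be the bars of marker $i$. Then $Y_s\to Y_{s+1}$ for all $s$, and $P_i$ occurs in $W$ at a position $x_i$ with $\varphi(Y_s)=3(x_i-1)+s$ for all $s$.
\end{claim}
\begin{proof}
Let $Y$ and $Z$ be consecutive bars of the marker, named so that $Y\to Z$, and let $j=\varphi(Y)$. Their colors differ, so $\varphi(Z)\ne j$. If $\varphi(Z)<j$, then
\[
Z^+\le X_{j-1}^++3u\le X_j^-+5u\le Y^-+8u,
\]
whereas $Y\to Z$ gives $Z^+\ge Y^++17u$. If $\varphi(Z)\ge j+2$, then by (\ref{eq:advance})
\[
Z^-\ge X_{j+2}^--3u\ge X_{j+1}^-+14u\ge X_j^++12u\ge Y^++9u,
\]
which also contradicts $Y\to Z$. So $\varphi(Z)=j+1$.

By Claim~\ref{cl:mono}, $\varphi$ thus describes an occurrence in $\widehat W$ of $\widehat{P_i}$ or of its reverse. The reverse has a letter directly before an $\mathsf A$, and $\widehat W$ does not. So $\widehat{P_i}$ itself occurs, starting at a symbol $\mathsf A$.
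\end{proof}

\begin{claim}
The occurrences at $x_1,\ldots,x_r$ are pairwise disjoint.
\end{claim}
\begin{proof}
The patterns are distinct, so the $x_i$ are distinct. Suppose that $x_i<x_{i'}\le x_i+h-1$. Let $Y'$ and $Y$ be the last two bars of marker $i$, in this order, and let $j=\varphi(Y)$. Marker $i'$ has consecutive bars $Z'$ and $Z$ with $\varphi(Z')=j$ and $\varphi(Z)=j+1$.

The union $J$ of the ranges of $Y'$, $Y$, $X_j$, $Z'$ and $Z$ is an interval. Indeed, consecutive bars of a marker are joined by an edge, and $I(X_j)$ meets both $I(Y)$ and $I(Z')$. The left end of $J$ is at most $(Y')^-\le Y^--17u$. Its right end is at least
\[
Z^+\ge X_{j+1}^-+16u\ge X_j^++14u\ge Y^++11u.
\]
The tip of marker $i$ is adjacent to $Y$, so its range lies in $[Y^--2u,\,Y^++2u]\subseteq J$. This range has at least $u/K=5\eta$ elements. But no bar has color $\mathsf C$, so it shares fewer than $\eta$ elements with each of the five ranges that make up $J$. This is a contradiction.
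\end{proof}

It remains to bound the stretch. Let $Y$ be the last bar of marker $i$ and $Z$ the first bar of marker $i+1$, and put $s=|\varphi(Z)-\varphi(Y)|$. Only a tip and connector $i$ lie between them, so their ranges contain points at distance at most $2E\ell_i+2u+1$. By (\ref{eq:advance}) and Claim~\ref{cl:match}, this distance is at least $17u(s-1)-8u$. As $E\le63Ku$, we get $17(s-1)\le126K\ell_i+11$, and so $s\le10K\ell_i$. Finally, $3(x_{i+1}-x_i)=\varphi(Z)-\varphi(Y)+3h-1$ and $h\le\ell_i$, so $|x_{i+1}-x_i|\le5K\ell_i$.
\end{proof}

\subsection{Recursion and degree reduction}
Put $m=d\omega$ and $K=dm$, and take the pattern system from Theorem~\ref{thm:pp} with $R=5K$. Let $G_0$ be a single vertex, and let $G_{j+1}=\Phi(G_j)$.

\begin{lemma}\label{lem:rec}
If the instance of {\sc Banded CSP} is satisfiable, then $\ld(G_d)\le148\,d\omega$. Otherwise, $\ld(G_d)\ge d^2\omega/3$.
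\end{lemma}
\begin{proof}
In the first case, apply Lemma~\ref{lem:yes} $d$ times with $\kappa=70\omega$. This gives load at most $2m+d(140\omega+6)\le148d\omega$.

In the second case there is no placement with stretch at most $5K$. We show by induction on $j$ that every emulation of $G_j$ with load at most $K$ has an integer $z$ in its image such that at least $jm$ vertices are mapped to $[z-1,z+1]$. This is trivial for $j=0$. In an emulation of $G_{j+1}$ with load at most $K$, some copy of $G_j$ is buried, by Lemma~\ref{lem:no}. The induction hypothesis gives an integer $z$ in the image of this copy such that $jm$ vertices of the copy are mapped to $[z-1,z+1]$. As $z$ is covered, $m$ vertices outside the copy are mapped there too.

So an emulation of $G_d$ has load more than $K=dm$, or load at least $dm/3$. Either way its load is at least $d^2\omega/3$.
\end{proof}

Since we can afford to lose constant factors, the degree is now easy to reduce.

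\begin{lemma}\label{lem:deg}
From a caterpillar $G$ of maximum degree $\Delta\ge1$, one can compute in logarithmic space a caterpillar $G'$ of maximum degree three with $3\Delta|V(G)|$ vertices, such that $\ld(G)/3\le\ld(G')\le15\,\ld(G)$.
\end{lemma}
\begin{proof}
Root $G$ at an end of its spine. Replace each vertex $v$ by a path $Q_v$ with $3\Delta$ vertices, and call its last $\Delta$ vertices \emph{ports}. For each child $v'$ of $v$, join the first vertex of $Q_{v'}$ to a port of $Q_v$, using different ports for different children. Use the last port if $v'$ is on the spine or $v$ is on a hair. The result $G'$ is a caterpillar of maximum degree three.

Let $f$ be an emulation of $G$. Map the ports of $Q_v$ to $\Delta f(v)+1,\ldots,\Delta f(v)+\Delta$. The other $2\Delta$ vertices of $Q_v$ must bridge a distance less than $2\Delta$, from a port of the parent to the first port of $Q_v$. Fold them with Lemma~\ref{lem:fold}; for the root, lay them out straight to the left. Then $Q_v$ lies within distance $2\Delta$ of $\Delta f(v)+1$ and has at most three vertices on any integer. An integer is that close to $\Delta z+1$ for at most five values of $z$. So the load grows by a factor of at most $15$.

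Conversely, let $f'$ be an emulation of $G'$. Let $q_v$ be the first vertex of $Q_v$, and put $f(v)=\lfloor f'(q_v)/(3\Delta)\rfloor$. For an edge $vv'$ of $G$, the distance from $q_v$ to $q_{v'}$ is at most $3\Delta$, so $f$ is an emulation. If $f(v)=z$, then all $3\Delta$ vertices of $Q_v$ are mapped among the $9\Delta$ integers in $[3\Delta(z-1),\,3\Delta(z+2)-1]$. So the load of $f$ is at most three times that of $f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:deg} to $G_d$, which has maximum degree at most $2m+2$, and call the result $G$. By Lemmas~\ref{lem:load}, \ref{lem:rec} and~\ref{lem:deg}, we have $\bw(G)\le2\cdot15\cdot148\,d\omega\le5000\,d\omega$ if the instance is satisfiable, and $\bw(G)\ge d^2\omega/9$ if it is not.

As $K\le d^2\nu$, both $K$ and $S$ are $(d\nu q)^{O(1)}$. By (\ref{eq:size}), $G$ has $(d\nu q)^{O(d)}$ vertices, and it can be written down within a time bound of the same form. One application of $\Phi$ needs only a constant number of counters, with values polynomial in $S$, $K$ and $w$. So, for fixed $d$, the reduction is a composition of a constant number of logspace computations.
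\end{proof}

\section{Running time lower bounds}
\label{sec:eth}
By Impagliazzo, Paturi and Zane~\cite{IPZ}, ETH implies that there is a $\delta>0$ such that {\sc 3-Coloring} on graphs with $s$ vertices has no $O(2^{\delta s})$ time algorithm. For $2\le\omega\le s$, we can express {\sc 3-Coloring} as an instance of {\sc Banded CSP} with
\begin{equation}\label{eq:col}
\nu=\omega\qquad\text{and}\qquad q=3^{\lceil s/\omega\rceil}.
\end{equation}
To do so, split the vertices into $\omega$ groups of size at most $\lceil s/\omega\rceil$. The values of a variable name the colorings of its group. Forbid a pair of values if the two colorings together give a monochromatic edge.

\begin{theorem}\label{thm:eth}
Assume ETH. There is an $\varepsilon>0$ such that the following holds for all fixed $k$ and $\rho\ge1$ with $\varepsilon k/\rho^2\ge1$. No algorithm with running time $O(n^{\varepsilon k/\rho^2})$ distinguishes $\bw(G)\le k$ from $\bw(G)>\rho k$ on caterpillars of maximum degree three.
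\end{theorem}
\begin{proof}
Let $d=\lceil10^5\rho\rceil$ and $\omega=\lfloor k/(5000d)\rfloor$. As $k\ge\rho^2/\varepsilon$, for small $\varepsilon$ we have $\omega\ge2$, and so $\omega\ge k/(10^4d)$. Apply Theorem~\ref{thm:red} to the instance (\ref{eq:col}). A 3-colorable graph gives bandwidth at most $k$. Any other graph gives bandwidth at least $dk/(9\cdot10^4)>\rho k$.

As $d$ and $\omega$ are fixed, the construction takes time $O(3^{cds/\omega})$ for an absolute constant $c$. An algorithm with exponent $\gamma=\varepsilon k/\rho^2\ge1$ would thus solve {\sc 3-Coloring} in time $O(3^{c\gamma ds/\omega})$. We have $\gamma d/\omega\le10^4\varepsilon d^2/\rho^2\le4\cdot10^{14}\varepsilon$. For small enough $\varepsilon$, this contradicts ETH.
\end{proof}

\begin{corollary}
Assume ETH, and let $f$ be any function. There is no algorithm for {\sc $\rho$-Gap Bandwidth}
\begin{enumerate}
\item with constant $\rho$ and time $f(k)n^{o(k)}$, on caterpillars of maximum degree three;
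\item with $\rho=o(\sqrt k)$ and time $f(k)n^{O(1)}$, on caterpillars of maximum degree three;
\item with $\rho=1.0001$ and time $f(k)n^{o(k)}$, on caterpillars with hair length at most three.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first two statements, fix a sufficiently large $k$ in Theorem~\ref{thm:eth}. For the third, apply the reduction of Section~\ref{sec:three} to (\ref{eq:col}). It gives $k=O(\omega)$ and $n=(\omega q)^{O(1)}$. For a sufficiently large fixed $\omega$, the algorithm would solve {\sc 3-Coloring} in time $O(2^{\delta s})$.
\end{proof}

\begin{theorem}\label{thm:poly}
Consider polynomial time approximation of the bandwidth of caterpillars of maximum degree three.
\begin{enumerate}
\item Under ETH, there is an $\varepsilon>0$ such that ratio $\varepsilon\log n/\log\log n$ cannot be achieved.
\item Unless NP has quasi-polynomial time algorithms, ratio $(\log n)^{1-\varepsilon}$ cannot be achieved for any $\varepsilon>0$.
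\end{enumerate}
\end{theorem}
\begin{proof}
Use (\ref{eq:col}) with $\omega=s$, so that $q=3$. Theorem~\ref{thm:red} gives a gap of $d/45000$, with construction time and $n$ both at most $(ds)^{O(d)}$.

For the first statement, take $d=\lceil\sqrt s\,\rceil$. Then $\log n=O(\sqrt s\log s)$, and so $\log n/\log\log n=O(d)$. For small $\varepsilon$, the algorithm would decide {\sc 3-Coloring} in time $2^{O(\sqrt s\log s)}$.

For the second, fix $t$ with $(t+1)(1-\varepsilon)<t$, and take $d=\lceil(\log s)^t\rceil$. Then $\log n=O((\log s)^{t+1})$, and so $(\log n)^{1-\varepsilon}=o(d)$. The algorithm would decide {\sc 3-Coloring} in quasi-polynomial time.
\end{proof}

\section{Conclusions}
\label{sec:concl}
We have shown that the parameterized hardness of {\sc Bandwidth} extends to approximation: within a fixed factor for caterpillars with hair length three, and within every constant factor for caterpillars of maximum degree three. Under ETH, the best polynomial time ratio for caterpillars, as a function of $n$, is $\Theta(\log n/\log\log n)$, by Theorem~\ref{thm:poly} and~\cite{FT}.

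Several questions remain. For caterpillars, the best ratio in fixed parameter time is polynomial in $k$ by~\cite{DL}, and under ETH it is not $o(\sqrt k)$. What is the right exponent? For trees and general graphs, the known ratios~\cite{DL,CLN} are far above our lower bound, and it would be interesting to know whether a polynomial ratio is possible there. Our reduction has size $n^{O(d)}$, so we need ETH to exclude ratios that grow with $k$. Can such ratios be excluded assuming only $\mathrm{FPT}\ne W[1]$? Finally, we made no attempt to optimize the constant $1.0001$, and the best ratio for hair length three is open.

\end{document}
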